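\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Alg}{F_{S\text{-}alg}}
\newcommand{\Mult}{\mathit{Mult}}

\begin{document}
\title{Telescopes of bimodules and the generalized Hopkins-Miller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lazarev's generalized Hopkins-Miller theorem: the
space of $S$-algebra maps from the completed Johnson-Wilson spectrum
$\widehat{EL}(n)$ to a strongly $KL(n)$-complete $MU$-algebra is homotopically
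discrete, and its components are the multiplicative operations. An operation
is made strict in one step, by forming a mapping telescope of free bimodules.
Neither obstruction theory nor Hochschild cohomology is used. The same
argument identifies the set of components for every $K(n)$-local target.
\end{abstract}
\maketitle

\section{Introduction}
This paper has two aims. First, we reprove the main result of Lazarev
\cite[Theorem 5.11]{Laz}. It concerns the completed Johnson-Wilson theory
$A=\widehat{EL}(n)$ and the Morava $K$-theory $K=KL(n)$ attached to a finite
field $L$. An $MU$-algebra $E$ is strongly $K$-complete if it can be built from
$K$ by singular extensions and limits of towers. For such $E$ the theorem says
that the forgetful map
$$\Alg(A,E)\longrightarrow \Mult(A,E),$$
from the space of $S$-algebra maps to the set of homotopy classes of maps of
ring spectra, is a weak equivalence. Our proof, which ends with
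Theorem~\ref{main}, works for all primes, all heights and all $L$.

Second, we see what happens for an arbitrary $K$-local target, a case left open
in \cite[Remark 5.12]{Laz}. The forgetful map is always bijective on $\pi_0$.
It is a weak equivalence for $K$-local $MU$-algebras with commutative
coefficient ring, but not for the algebra of $2\times2$ matrices over $A$.

The idea is as follows. An $S$-algebra map $A\to E$ is the same thing as an
$(A,E)$-bimodule together with a one-element basis over $E$. Given a
multiplicative operation $f$, we write down such a bimodule. We start from the
free bimodule $A\wedge E$, take the telescope of a sequence of self-maps
obtained from $f$, and localize. A telescope needs only homotopy classes of
maps as input, so no question of coherence arises. Maps out of a telescope are
easy to compute, and this gives the uniqueness of the lifting and the vanishing
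of the higher homotopy groups. The only calculation is a comparison of
coefficients in two $p$-series.

The original Hopkins-Miller theorem, in which source and target are Morava
$E$-theories, is proved in \cite{Rez} by obstruction theory; see \cite{Rob,Bak}
for its forerunners and \cite{GH,PV} for later versions. Lazarev treats $E=K$
by a Bousfield-Kan spectral sequence. He then reaches general $E$ through
vanishing theorems for topological derivations, for $Ext$ groups and for
Hochschild cohomology. None of these results is used here.

The work closest to ours is that of Ramzi \cite{Ram}. For a separable algebra
he shows, by elementary means, that homotopy classes of algebra maps agree with
maps of homotopy algebras \cite[Theorem A]{Ram}. Morava $E$-theory is not
separable, but he observes that it is `ind-separable': $K(n)$-locally, its
multiplication map is obtained by inverting homotopy classes
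\cite[Section 4]{Ram}. Lemma~\ref{sep} below is a form of this observation, and
our telescope plays the role of the summand that a separability idempotent
splits off a free module. Ramzi's proof of the Hopkins-Miller theorem still
passes through the obstruction theory of \cite{PV}, and it is set up for
homotopy commutative algebras, which strongly $K$-complete algebras need not
be. What we add is that the telescope itself makes $f$ strict, with no
commutativity assumption on the target. The description of algebra maps by
bimodules is standard, and the resulting formula for loop spaces is in
substance \cite[Theorem 4.3]{Laz2}.

Throughout, $p$ is a prime, $n\geq1$, and $L$ is a finite field of
characteristic $p$. All smash products, limits and mapping spaces are derived.
The $S$-algebras of \cite{EKMM} are regarded as associative algebras in the
$\infty$-category of spectra \cite{HA}, while `ring spectrum' and `module
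spectrum' refer to the homotopy category. Ring maps are unital. We write $X_*$
for $\pi_*X$ and $X_K$ for the Bousfield localization of $X$ at $K$, which is
the same as its $K(n)$-localization. A class $y\in\pi_*(Y\wedge Z)$ is written
symbolically as $y'\wedge y''$, and formulas in such symbols stand for
composites in the homotopy category. For example, given $s\in\pi_0(A\wedge A)$
and $f\colon A\to E$, the formula $a\mapsto f(as')f(s'')$ denotes
$$A\xrightarrow{1\wedge s}A\wedge A\wedge A\xrightarrow{\mu\wedge1}A\wedge A
\xrightarrow{f\wedge f}E\wedge E\xrightarrow{\mu}E,$$
where $\mu$ always means multiplication. All classes written in this way will
have even degree, so no signs occur.

\section{Cooperations in completed Johnson-Wilson theory}
In this section we state what is assumed about $A$ and $K$, and make the one
calculation that we need. The coefficient rings are
$$A_*=W(L)[v_n^{\pm1}][[v_1,\ldots,v_{n-1}]],\qquad
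K_*=A_*/(p,v_1,\ldots,v_{n-1})=L[v_n^{\pm1}].$$
The map $MU_*\to A_*$ classifies the $p$-typical formal group law with
Hazewinkel parameters $v_1,\ldots,v_n,0,0,\ldots$. We let $K$ be any
$MU$-algebra with the above $MU_*$-algebra of coefficients. We let $A$ be any
$S$-algebra with the above coefficients whose orientation $MU\to A$ is a
central map of ring spectra. This covers the $MU$-algebra $\widehat{EL}(n)$ of
\cite{Laz} and every other $S$-algebra structure on the same ring spectrum.
These structures are the data of the theorem, and we do not reprove their
existence.

We use three classical facts; for the first two see
\cite[Chapter 4 and Appendix A2]{Rav}.
\begin{enumerate}
\item[(a)] $MU_*MU=MU_*[b_1,b_2,\ldots]$, where $|b_i|=2i$ and
$b(z)=z+\sum_{i\geq1}b_iz^{i+1}$ is a strict isomorphism between the formal
group laws induced by the two unit maps $MU_*\to MU_*MU$.
\item[(b)] Let $I\subset MU_*$ be the ideal generated by the coefficients of
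$z,z^2,\ldots,z^{p^n-1}$ in the $p$-series. Its images under the two units
generate the same ideal of $MU_*MU$. We have $A_*/IA_*=K_*$, and the $p$-series
over this ring is $v_nz^{p^n}$.
\item[(c)] $A_*X\cong A_*\otimes_{MU_*}MU_*X$ for every spectrum $X$, by
Landweber's theorem \cite{Lan}. If $X$ is an $MU$-module spectrum, then
$MU_*X\cong MU_*MU\otimes_{MU_*}X_*$, because $MU_*MU$ is free over $MU_*$
\cite[Lecture 1]{Ad}.
\end{enumerate}
By (c), for every $MU$-module spectrum $X$ there is an isomorphism
\begin{equation}\label{mu}
A_*MU\otimes_{MU_*}X_*\xrightarrow{\ \cong\ }A_*X,\qquad
y\otimes x\mapsto y'\wedge y''x.
\end{equation}
In particular $A_*A=A_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}A_*$. We give $A_*A$
the product of $\pi_*(A\wedge A^{op})$, namely $ys=y's'\wedge s''y''$. Since
$MU$ is central in $A$, this is the usual product on the triple tensor product.
Thus $A_*A$ is commutative and even, and $\mu\colon A_*A\to A_*$ is a ring map.
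Comparing (\ref{mu}) for $A$ and for $X$, we get for every left $A$-module
spectrum $X$ an isomorphism
\begin{equation}\label{aa}
A_*A\otimes_{A_*}X_*\xrightarrow{\ \cong\ }A_*X,\qquad
y\otimes x\mapsto y'\wedge y''x.
\end{equation}
Put $\Gamma=A_*A/I$. By (b) it does not matter which unit is used to form this
quotient, and $\Gamma=K_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}K_*$.

\begin{lem}\label{sep}
There are elements $s_1,s_2,\ldots\in A_0A$ with $\mu(s_i)=1$ such that $\mu$
induces an isomorphism
$$\colim\bigl(\Gamma\xrightarrow{s_1}\Gamma\xrightarrow{s_2}\Gamma\to\cdots
\bigr)\cong A_*/I.$$
\end{lem}
\noindent{\bf Proof.} The $\mathbb F_p$-algebra $\Gamma$ is generated by the
$b_i$ and two copies of $L[v_n^{\pm1}]$, so it is countable. Let $v$ and $w$ be
the two images of $v_n$. The series $b$ intertwines the two $p$-series:
$b(wz^{p^n})=v\,b(z)^{p^n}$. Comparing coefficients gives the well-known
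relations (cf.\ \cite[Chapter 6]{Rav})
$$w=v,\qquad b_i^{p^n}=v^ib_i.$$
Put $q=|L|^n$ and $c=(q-1)/(p^n-1)$. Then
$$\gamma^q=v^{cd}\gamma\qquad\text{for every $\gamma\in\Gamma$ of degree $2d$.}$$
Indeed, this holds for the $b_i$, for $v^{\pm1}$ and for both copies of $L$, and
it is preserved by products and by sums of elements of equal degree.

Suppose that such a $\gamma$ lies in the kernel of $\mu\colon\Gamma\to A_*/I$.
The element $1-v^{-cd}\gamma^{q-1}$ has degree zero, annihilates $\gamma$, and
is sent to $1$ by $\mu$. Lift it to $s\in A_0A$. After adding
$(1-\mu(s))\wedge1$, which vanishes in $\Gamma$, we have $\mu(s)=1$. Choose one
such $s$ for each $\gamma$, and list them so that each occurs infinitely often.
The map from the colimit to $A_*/I$ is surjective because $\mu$ is. It is
injective because a homogeneous element of $\ker\mu$, at whatever stage, is
annihilated by a later $s_i$. \qed

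\medskip
The sequence $s_1,s_2,\ldots$ is fixed from now on.

\section{Making multiplicative operations strict}
In this section $E$ is an $S$-algebra and `bimodule' means $(A,E)$-bimodule. We
write $F_{A,E}(M,N)$ for the spectrum of bimodule maps.

Call a bimodule $M$ with a point $m\in\Omega^\infty M$ \emph{based} if the map
of right $E$-modules $E\to M$, $x\mapsto mx$, is an equivalence. An $S$-algebra
map $g\colon A\to E$ gives a based bimodule $(E_g,1)$, namely $E$ with $A$
acting on the left through $g$. We recall a formal fact, valid for any two
$S$-algebras:
\begin{quote}
the assignment $g\mapsto(E_g,1)$ is an equivalence from $\Alg(A,E)$ to the
space of based bimodules.
\end{quote}
This is the universal property of an endomorphism algebra
\cite[Section 4.7.1]{HA}: algebra maps from $A$ to $\mathrm{End}(P)$ are the
same as left $A$-module structures on $P$. It is applied to the right
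$E$-module $P=E$, for which $\mathrm{End}(P)=E$. The homotopy class of the map
$g$ corresponding to $(M,m)$ is read off from the equation $am=m\,g(a)$.

A bimodule map between based bimodules that preserves the base points is
automatically an equivalence. Hence the space of paths from $(M,m)$ to
$(E_g,1)$ is the homotopy fibre over $1$ of evaluation at $m$,
\begin{equation}\label{ev}
\Omega^\infty F_{A,E}(M,E_g)\longrightarrow\Omega^\infty E.
\end{equation}

We also recall that Bousfield localization is compatible with smash products.
So if $T$ is a module or a bimodule, then so is $T_K$, and $T\to T_K$ is
universal among module or bimodule maps to $K$-local objects
(\cite[Section 2.2.1]{HA}; cf.\ \cite[Chapter VIII]{EKMM}).

For $f\in\Mult(A,E)$ define maps of spectra
$$\theta_i^f\colon E\to E,\qquad x\mapsto f(s_i')\,x\,f(s_i'').$$
Since $f$ is multiplicative and $\mu(s_i)=1$, we have $\theta_i^f(1)=1$ in
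$E_0$.

\begin{theorem}\label{strict}
Let $E$ be a $K$-local $S$-algebra.
\begin{enumerate}
\item[(i)] The forgetful map $\pi_0\Alg(A,E)\to\Mult(A,E)$ is a bijection.
\item[(ii)] If $f\in\Mult(A,E)$ and every $\theta_i^f$ is an equivalence, then
the component of $\Alg(A,E)$ corresponding to $f$ is contractible.
\end{enumerate}
\end{theorem}
\noindent{\bf Proof.} Fix $f\in\Mult(A,E)$. The bimodule $A\wedge E$ is free on
$1\wedge1$, so the class $(1\wedge f)(s_i)\in\pi_0(A\wedge E)$ determines a
bimodule map
$$t_i\colon A\wedge E\to A\wedge E,\qquad
a\wedge x\mapsto as_i'\wedge f(s_i'')x.$$
Form the telescope of bimodules
$$T=\hocolim\bigl(A\wedge E\xrightarrow{t_1}A\wedge E\xrightarrow{t_2}
A\wedge E\to\cdots\bigr),$$
and let $m\in\Omega^\infty T_K$ be the image of $1\wedge1$ from the first term.

We first show that $(T_K,m)$ is based and lifts $f$. Let
$\nu\colon A\wedge E\to E$ be the map of right $E$-modules extending $f$, so
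that $\nu(a\wedge x)=f(a)x$. The restriction of $\nu t_i$ to $A$ is
$$a\mapsto f(as_i')f(s_i'')=f(as_i's_i'')=f(a).$$
Therefore $\nu t_i\simeq\nu$ as maps of right $E$-modules. A choice of
homotopies gives a map of right $E$-modules $\varphi\colon T\to E$ that
restricts to $\nu$ on each term.

To compute $\varphi$ in $K$-homology, regard $X=E\wedge K$ as a left $A$-module
spectrum through $f$. The resulting action of $MU_*$ on $X_*$ factors through
the $MU_*MU$-algebra $\pi_*(MU\wedge K)$. The ideal $I$ maps to zero in this
ring, by (b) and because $IK_*=0$. So $IX_*=0$, and (\ref{aa}) becomes
$$\pi_*(A\wedge E\wedge K)\cong\Gamma\otimes_{A_*}X_*.$$
The map $t_i\wedge1$ sends $y'\wedge y''x$ to $y's_i'\wedge s_i''y''x$, so it
is multiplication by $s_i$ on $\Gamma$. The map $\nu\wedge1$ sends
$y'\wedge y''x$ to $\mu(y)x$. By Lemma~\ref{sep}, $\varphi$ induces an
isomorphism
$$\pi_*(T\wedge K)\cong(A_*/I)\otimes_{A_*}X_*=\pi_*(E\wedge K).$$
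As $E$ is $K$-local, $\varphi$ extends to an equivalence of right $E$-modules
$T_K\to E$. It takes $m$ to $1$ and $am$ to $\nu(a\wedge1)=f(a)$. Thus
$(T_K,m)$ is based, and the corresponding $S$-algebra map has homotopy class
$f$. This proves surjectivity in (i).

Now let $g$ be any $S$-algebra map in the homotopy class $f$. Under the
identification $F_{A,E}(A\wedge E,E_g)\simeq E$, composition with $t_i$ is the
map $x\mapsto g(s_i')xf(s_i'')$, which is $\theta_i^f$. Since $E_g$ is
$K$-local,
$$F_{A,E}(T_K,E_g)\simeq F_{A,E}(T,E_g)\simeq
\holim\bigl(E\xleftarrow{\theta_1^f}E\xleftarrow{\theta_2^f}E\leftarrow\cdots
\bigr),$$
and evaluation at $m$ is the projection to the first term. The classes
$1\in E_0$ form a compatible sequence, so they come from a point of the
homotopy limit. Hence the fibre of (\ref{ev}) is nonempty, and $g$ lies in the
component of $(T_K,m)$. This proves injectivity in (i). If every $\theta_i^f$
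is an equivalence, then so is the projection to the first term. The space of
paths from $(T_K,m)$ to $(E_g,1)$ is then contractible, which proves (ii). \qed

\section{Mapping spaces for strongly complete algebras}
In this section we check the hypothesis of Theorem~\ref{strict}(ii) for
Lazarev's class of algebras, and then draw some consequences.

Let $B\to K$ be a map of $MU$-algebras, and use it to make $K$ a $B$-bimodule.
A \emph{singular extension} of $B$ with fibre $\Sigma^dK$ is the homotopy
pullback $E$ of a diagram of $MU$-algebras over $B$
$$B\xrightarrow{\ \xi\ }B\vee\Sigma^{d+1}K\longleftarrow B.$$
Here the middle term is the trivial square-zero extension, the right-hand map
is the inclusion, and $\xi$ is arbitrary. There results a fibre sequence of
$E$-bimodules
\begin{equation}\label{sing}
\Sigma^dK\to E\to B,
\end{equation}
in which $E$ acts on the fibre through $E\to B\to K$. We allow every integer
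$d$.

\begin{defi}[{\cite[Definition 5.5]{Laz}}]
The \emph{strongly $K$-complete} $MU$-algebras form the smallest class of
$MU$-algebras over $K$ that contains $K$ and is closed under equivalences,
singular extensions as above, and homotopy limits of towers.
\end{defi}

\begin{lem}\label{comm}
Let $E$ be an $MU$-algebra whose coefficient ring is graded commutative. Then
$\theta_i^f$ induces the identity of $E_*$ for all $f\in\Mult(A,E)$ and all
$i$.
\end{lem}
\noindent{\bf Proof.} Apply (\ref{mu}) to $E$, with the module structure
underlying its $MU$-algebra structure. It gives a finite sum
$$s_i'\wedge f(s_i'')=\sum_jy_j'\wedge y_j''e_j,\qquad
y_j\in A_*MU,\quad e_j\in E_*,$$
with all $y_j$ and $e_j$ of even degree. Let $x\in E_*$. Since $MU$ is central
in the ring spectrum $E$, and $e_j$ commutes with $x$ in $E_*$,
$$\theta_i^f(x)=\sum_jf(y_j')\,x\,y_j''e_j=\sum_jf(y_j')\,y_j''e_j\,x
=\theta_i^f(1)\,x=x.$$
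This proves the lemma. \qed

\medskip
The generalized Hopkins-Miller theorem now follows.

\begin{theorem}\label{main}
Let $E$ be a strongly $KL(n)$-complete $MU$-algebra. Then the forgetful map
$$\pi_0\Alg(\widehat{EL}(n),E)\to\Mult(\widehat{EL}(n),E)$$
is a bijection, and $\pi_k\Alg(\widehat{EL}(n),E)=0$ for all $k>0$ and all base
points.
\end{theorem}
\noindent{\bf Proof.} Call an $MU$-algebra $E$ \emph{good} if it is $K$-local
and $\theta_i^f$ is an equivalence for all $i$ and all $f\in\Mult(A,E)$. By
Theorem~\ref{strict} it suffices to show that strongly $K$-complete algebras
are good. The algebra $K$ is $K$-local, being a ring spectrum, so it is good by
Lemma~\ref{comm}.

Let $E$ be a singular extension of a good algebra $B$, or the homotopy limit of
a tower of good algebras $E_j$. In either case $E$ is $K$-local. Given $f$ and
$i$, choose a map $\tau\colon S\to E\wedge E$ representing $(f\wedge f)(s_i)$.
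It acts naturally on the underlying spectra of $E$-bimodules, by
$x\mapsto\tau'x\tau''$. For any algebra map $h\colon E\to E'$, its action on
$E'$ is $\theta_i^{hf}$. So in the first case $\tau$ acts by equivalences on
the outer terms of (\ref{sing}), and in the second case it acts by equivalences
on all the $E_j$. In both cases it therefore acts by an equivalence on $E$,
where its action is $\theta_i^f$. Hence $E$ is good. \qed

\begin{rem}
By Theorem~\ref{strict} and Lemma~\ref{comm}, the conclusion also holds for
every $K$-local $MU$-algebra with graded commutative coefficient ring. It holds
too for every homotopy commutative $K$-local $S$-algebra, since then
$\theta_i^f\simeq\mathrm{id}$.

Moreover $A$ may be replaced by the Morava $E$-theory $E_n$. Here
$L=\mathbb F_{p^n}$ and $A_*/I=L[u^{\pm1}]$, with $|u|=2$ and $u^{p^n-1}=v_n$.
The only change is that in Lemma~\ref{sep} the two images of $u^{\pm1}$ are
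added to the generators of $\Gamma$, and they satisfy $u^q=v^cu$ as required.
Taking $E=E_n$ gives the assertion about mapping spaces in the original
Hopkins-Miller theorem.
\end{rem}

\begin{rem}
The conclusion fails for some $K$-local $MU$-algebras. Take the matrix algebra
$E=M_2(A)$, where $A$ has its $MU$-algebra structure. Let $\psi\colon A\to A$
be the stable Adams operation $\psi^{1+p}$, which multiplies $v_n$ by
$(1+p)^{p^n-1}$. Lift the multiplicative operation
$\mathrm{diag}(\mathrm{id},\psi)$ to an $S$-algebra map $g\colon A\to E$. The
class
$$x=\begin{pmatrix}0&v_n\\0&0\end{pmatrix}\in E_k,\qquad k=2(p^n-1),$$
does not commute with $g(v_n)$. So it is not the value at $1$ of a bimodule map
$\Sigma^kE_g\to E_g$. The long exact sequence of (\ref{ev}), with $M=E_g$, shows
that $\pi_k(\Alg(A,E),g)\neq0$. Ramzi notes the same failure for separable
algebras in the remark following \cite[Theorem A]{Ram}.
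\end{rem}

We finish by recovering the two applications given in \cite{Laz}. The first was
proved for $\hat E(n)$ by Baker \cite{Bak}.

\begin{cor}
Any two $S$-algebra structures on the ring spectrum $\widehat{EL}(n)$ are
equivalent.
\end{cor}
\noindent{\bf Proof.} The spectrum $\widehat{EL}(n)$ is $K$-local, being
defined as a $K(n)$-localization. By Theorem~\ref{strict}(i), its identity map
lifts to an $S$-algebra map from one structure to the other. \qed

\begin{cor}\label{split}
If $E$ is strongly $K$-complete, then $\Alg(A,E)\to\Alg(A,K)$ is a weak
equivalence.
\end{cor}
\noindent{\bf Proof.} The functor $G=\Alg(A,-)$ preserves homotopy limits. So it
suffices to show that $G(E)\simeq G(B)$ when $E$ is a singular extension of a
strongly $K$-complete $B$. For every $d$, the algebra $B\vee\Sigma^dK$ is the
singular extension for which $\xi$ is the inclusion. In particular it is
strongly $K$-complete, and
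$$G(B\vee\Sigma^dK)\simeq G(B)\times_{G(B\vee\Sigma^{d+1}K)}G(B).$$
By Theorem~\ref{main} this is a pullback of sets, and it is the pullback of a
split injection along itself. Hence the inclusion $B\to B\vee\Sigma^dK$ induces
an equivalence on $G$, for every $d$. For arbitrary $\xi$, the map
$G(E)\to G(B)$ is a base change of such an equivalence. \qed

\medskip
It follows that any map $E\to\widehat{EL}(n)$ of strongly $K$-complete algebras
over $K$ has an $S$-algebra section, unique up to a contractible space of
choices. When $E$ is the Artinian completion of $v_n^{-1}BPL$, this is the
splitting theorem \cite[Theorem 5.15]{Laz}.

\end{document}
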